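# Alternating paths in bicolored arrangements: the worst case and the typical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the three open problems of Hoffmann, Kleist and Miltzow on alternating paths of faces in two-colored arrangements, one of them up to an additive constant. Every two-colored arrangement of $n$ pseudolines has an alternating path of length $2n-O(1)$. This is sharp even for straight lines with equally many of each color, so balance does not force a quadratic path. On the other hand, in every arrangement almost all colorings have an alternating path of length $\Theta(n^2)$. More precisely, for $t\ge n$, only $2^{O(\sqrt t)}$ colorings have no alternating path longer than $t$, and the exponent has the best possible order.

## 1. Introduction

All arrangements are simple Euclidean arrangements of pseudolines: any two cross exactly once and no three meet. We say *line* for pseudoline, and *straight line* when straightness matters.

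Color the lines red and blue. A *step* passes from a face to an adjacent face and has the color of the line crossed. An *alternating path* is a sequence of distinct faces joined by steps of alternating colors. Its *length* is its number of faces, and $L$ denotes the maximum length. An arrangement is *bicolored* if both colors occur.

### Previous results

Aichholzer et al. [1] introduced the problem. They proved $L\ge n$ for every bicolored arrangement of $n$ lines, and observed that a single blue line gives $L\le 2n+O(1)$.

Hoffmann, Kleist and Miltzow [2] solved the uncolored problem asymptotically and proved two results on alternating paths. For odd $k$, some arrangement of $3k$ red and $2k$ blue straight lines has $L\le 14k$. A random coloring of any arrangement has $L=\Omega(n^2/\log n)$ with high probability.

To our knowledge these are the best previous bounds. The paper [2] ends with three questions.

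1. What is the minimum of $L$ over all bicolored arrangements of $n$ lines?
2. Does every arrangement with equally many red and blue lines have an alternating path of quadratic length?
3. Does every arrangement have a coloring with an alternating path of quadratic length?

### New results

The answer to Question 2 is no, already for straight lines.

**Theorem A.** *For all even $r\ge b\ge2$ there is an arrangement of $r$ red and $b$ blue straight lines with $L\le 4r+13$. In particular, if $4\mid n$, there is one with $n/2$ lines of each color and $L\le 2n+13$.*

These balanced examples are extremal among all bicolored arrangements, up to an additive constant.

**Theorem B.** *Every bicolored arrangement of $n$ lines has $L\ge 2n-O(1)$.*

Thus the answer to Question 1 is $2n+O(1)$. We do not determine the additive constant.

The answer to Question 3 is yes, in the following sharp form.

**Theorem C.** *There are absolute constants $c,C>0$ with the following properties.*

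1. *For $t\ge n$, every arrangement of $n$ lines has at most $2^{C\sqrt t}$ colorings with $L\le t$.*
2. *For $Cn\le t\le n^2$, some arrangement of $n$ straight lines has at least $2^{c\sqrt t}$ colorings with $L\le t$.*

Take $t$ to be a small multiple of $n^2$. Then a uniformly random coloring of any large arrangement has $L=\Theta(n^2)$ with probability at least $1-2^{-0.99n}$. The method also gives the right order for biased colorings.

**Corollary D.** *In any arrangement of $n$ lines, color each line blue independently with probability $p\le 1/2$, where $pn/\log n\to\infty$. Then $L=\Theta(pn^2)$ with high probability.*

The proofs are self-contained apart from elementary plane topology. We borrow the orientation of the dual graph from [1]. From [2] we borrow the idea of confining a path between twin lines by monochromatic faces. In our construction, both colors play both roles.

## 2. Preliminaries

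Let $\operatorname{Sep}(f,g)$ be the set of lines separating the faces $f$ and $g$. Then $d(f,g)=|\operatorname{Sep}(f,g)|$ is a metric. An alternating path with $m$ steps of one color has at least $2m-1$ steps. A face bounded by lines of only one color can only be an end of an alternating path.

### The incidence graph

From now on, a *vertex* is a crossing of a red and a blue line. Let $H$ be the bipartite graph joining each vertex to its four incident faces. We call its edges *spokes*. A *node* of $H$ is either a vertex or a face.

Color the faces black and white so that adjacent faces differ. Direct red steps from black to white and blue steps from white to black. Directed paths are then alternating, and the four steps around any vertex form a directed cycle. Exchanging black and white reverses all directions.

A walk in $H$ between two faces can be **lifted** to an alternating path. Replace each passage $f,v,f'$ by the directed path from $f$ to $f'$ around $v$, and then repeatedly delete closed subwalks. Each surviving step remains assigned to its vertex, and the surviving steps keep their order.

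The *trace* of the lifted path is the walk in $H$ obtained by replacing each step by the two spokes through its assigned vertex.

### Regions and the ring

Restrict a bicolored arrangement to a closed disc $\Delta$ that contains all crossings in its interior and meets each line in one chord. Draw $H$ in $\Delta$, with one point inside each of its faces.

A *gate* is an unbounded face lying between two line ends of different colors. Every gate is a node of $H$. Join it to $\partial\Delta$ by an arc inside that face, called a *stub*, keeping the drawing plane.

The stubs divide $\partial\Delta$ into arcs called *runs*. The line ends in one run have one color, and the colors of successive runs alternate. Since all lines cross, the cyclic sequence of line ends consists of one permutation repeated twice. So there are $2s$ runs, numbered clockwise modulo $2s$, and run $j+s$ contains the other ends of the lines of run $j$. In particular, $s$ is even. Opposite gates are separated by all $n$ lines.

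The *regions* are the components of $\Delta$ after removing $H$ and the stubs.

**Lemma 1.** *No region meets lines of both colors. Different runs lie in different regions.*

*Proof.* The spokes and stubs cut each face into pieces, each bordering lines of just one color. Pieces that meet along a line, or at a crossing of two lines of the same color, border the same color. This proves the first claim.

Suppose two runs of the same color, say red, lie in one region. A shortest interval of runs joining them contains a blue run. A line ending in that blue run has its other end outside the interval, so it separates the two red runs. But it misses their region, a contradiction. ∎

In particular, $\operatorname{Sep}(f,g)$ is monochromatic whenever $f$ and $g$ meet a common region.

Consider the boundary walk of the region containing run $j$ that passes along this run. By Lemma 1, it consists of the run, two stubs, and a walk $Q_j$ in $H$ between the two gates of the run. The closed walk $Q_0Q_1\cdots Q_{2s-1}$ is the **ring**.

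## 3. Proof of Theorem A

### Doubling

**Lemma 2.** *Suppose every path in the graph $H$ of a straight-line arrangement contains at most $m$ vertices. Then each line can be replaced by two straight lines of its color so that the new arrangement has $L\le4m+5$.*

*Proof.* Add a copy of each line, rotated very slightly about a point on one of its unbounded edges. Each pair bounds a thin double wedge. A new face lies in zero, one or two of these wedges. Call it an *old face*, a *strip* or a *square*, respectively. Old faces correspond to the original faces, and squares to the original crossings. Strips and non-strips alternate along every path.

Delete the two end faces of an alternating path. Every remaining square is bounded by both colors, so it corresponds to a vertex.

From a red strip, every step to an old face is red, and every step to such a square is blue. The symmetric statement holds for blue strips. Hence the remaining non-strips alternate between old faces and squares, and they form a path in $H$. Any four consecutive remaining faces include a square. Thus $\lfloor (L-2)/4\rfloor\le m$. ∎

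### The arrangement before doubling

Write $b=2(M+1)$ and $r=2(M+h+1)$, with $M,h\ge0$. Use the indices
$$\{0,1,\dots,2M+1\}\ \cup\ \{-1,-3,\dots,1-2h\},$$
where the second set is empty if $h=0$. For sufficiently small $\varepsilon>0$, define
$$x_k=(-1)^k(2M+2-k),\qquad \tau_k=(-1)^{\lfloor k/2\rfloor},\qquad
\ell_k:\ y=\tau_k\,\varepsilon^k\left(1-\frac{x}{x_k}\right).$$
Color odd indices red and even indices blue. There are $r/2$ red and $b/2$ blue lines, with distinct slopes. By Lemma 2, it suffices to show that the arrangement is simple and that every path in $H$ has at most $r+2$ vertices.

For $j<k$, the crossing of $\ell_j$ and $\ell_k$ has coordinates
$$x=x_j+O(\varepsilon),\qquad y=\tau_k\varepsilon^k\bigl(1-x_j/x_k+O(\varepsilon)\bigr).$$
A third line $\ell_i$ separates this point from the origin exactly when
$$\tau_i y>\varepsilon^i(1-x/x_i).$$
The two sides have exact orders $\varepsilon^k$ and $\varepsilon^i$. They are therefore unequal, and the arrangement is simple.

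Suppose now that $j$ and $k$ have opposite parity, so that $y$ has sign $\tau_k$. For $i>k$, the inequality holds exactly when $\tau_i=\tau_k$. For $i<k$, it holds exactly when $x_j/x_i>1$, that is, when $i>j$ and $i\equiv j\pmod 2$. So the lines separating this vertex from the origin have indices
$$\{j+2,j+4,\dots,k-1\}\ \cup\ \{i>k:\tau_i=\tau_k\}.\tag{1}$$
Identify each face with the set of indices of lines separating it from the origin. The four faces at the vertex are obtained by adding a subset of $\{j,k\}$ to (1).

### The structure of $H$

For $0\le a\le M$, let $H_a$ consist of the vertices whose larger index is $2a$ or $2a+1$, together with their spokes and faces. These vertices are
$$\alpha_p=\ell_{2a-2p+1}\cap\ell_{2a}\quad(1\le p\le a+h),\qquad
\gamma_p=\ell_{2a-2p+2}\cap\ell_{2a+1}\quad(1\le p\le a+1).$$
Put $U_a=\{i:2a\le i\le 2M+1,\ \lfloor i/2\rfloor\equiv a \pmod 2\}$, so that $U_{M+1}=U_{M+2}=\varnothing$. Define the following sets, in which each progression has $p\ge0$ terms:
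$$\begin{aligned}
A_p&=U_a\cup\{2a-1,2a-3,\dots\},& B_p&=A_p\setminus\{2a\},\\
D_p&=U_{a+2}\cup\{2a,2a-2,\dots\},& C_p&=D_p\cup\{2a+1\}.
\end{aligned}$$
By (1), the neighbors of $\alpha_p$ are $A_{p-1},A_p,B_{p-1},B_p$. The neighbors of $\gamma_p$ are $C_{p-1},C_p,D_{p-1},D_p$.

The only coincidences among these sets, even for different $a$, are those implied by
$$A_0=C_1=U_a,\qquad B_0=C_0,\qquad D_0=U_{a+2},\qquad U_{M+1}=U_{M+2}.\tag{2}$$
To see this, note first that a nonempty one of these sets determines the parity of $a$: it meets $\{2M,2M+1\}$ exactly when $a\equiv M \pmod 2$. Now compare it with $\{i\in\mathbb Z:i\le2M+1,\ \lfloor i/2\rfloor\equiv a\pmod 2\}$. The largest integer at which they differ is as follows.

| Set | $C_p$, $p\ge2$ | $A_p$, $p\ge1$ | $B_p$, $p\ge0$ | $D_p$, $p\ge0$ |
|---|---|---|---|---|
| Largest difference | $2a-2$ | $2a-1$ | $2a$ | $2a+1$ |

Given the parity of $a$, this integer determines both the letter and $a$. The size of the set then determines $p$. The sets missing from the table are identified in (2).

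Consequently, $H$ is the chain
$$H_0,\ H_2,\ H_4,\ \dots,\ H_5,\ H_3,\ H_1.$$
Consecutive members share exactly one node, which is a face of the form $U_a$. Other pairs are disjoint.

Each $H_a$ has a core with at most the three vertices $\alpha_1,\gamma_1,\gamma_2$. The face $U_{a+2}$ is adjacent only to $\gamma_1$, and the face $U_a$ to all three. The face $B_0$ joins $\gamma_1$ to $\alpha_1$, and $D_1$ joins $\gamma_1$ to $\gamma_2$. The rest of $H_a$ forms two tails, attached only through $\alpha_1$ and $\gamma_2$, respectively. It follows that:

* a path in $H_a$ from $U_{a+2}$ to $U_a$ has at most two vertices;
* a path in $H_a$ starting at one of these two faces enters at most one tail, and so has at most $a+h+2$ vertices.

Number the positions in the chain $0,\dots,M$. If $H_a$ has position $i$, then $a\le2\min(i,M-i)+1$. A path whose spokes range from position $i$ to position $j>i$ therefore has at most
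$$(2i+h+3)+2(j-i-1)+\bigl(2(M-j)+h+3\bigr)=2M+2h+4=r+2$$
vertices. A single $H_a$ has only $2a+h+1\le r+2$ vertices. This proves Theorem A. ∎

## 4. Proof of Theorem C

We show that a coloring without a long alternating path has a short description.

List the lines in the order of their ends along half of $\partial\Delta$. Split the list into two nonempty intervals $\mathcal H$ and $\mathcal V$. Correspondingly, divide $\partial\Delta$ into four closed arcs $\mathsf W,\mathsf N,\mathsf E,\mathsf S$, whose endpoints avoid the lines and stubs. The lines of $\mathcal H$ join $\mathsf W$ to $\mathsf E$, and those of $\mathcal V$ join $\mathsf N$ to $\mathsf S$.

### A deterministic dichotomy

**Lemma 3.** *For every bicoloring and every integer $k\ge1$, at least one of the following holds.*

* **(a)** *There is a walk of faces from $\mathsf N$ to $\mathsf S$ whose steps form at most $13k$ monochromatic blocks.*
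* **(b)** *There are two monochromatic sets $\operatorname{Sep}(f,g)$ and $\operatorname{Sep}(f',g')$ that together contain all but at most $L/k+4$ lines of $\mathcal V$.*

*Proof.* Call two regions *neighbors* if their closures share a node of $H$. The *rank* of a region is its distance, under this relation, from the set of regions meeting $\mathsf N$.

Suppose a region meeting $\mathsf S$ has rank at most $3k+3$. Moving within a region uses steps of one color, and passing to a neighbor needs at most one step. This gives a walk with at most $6k+7\le13k$ blocks, so (a) holds. Assume from now on that there is no such region.

*Disjoint crossings.* For $0\le j\le3k+3$, consider the spokes and stubs with a region of rank $j$ on one side and a region of rank $j+1$ on the other. Every node of $H$ has even degree in the graph they form. This graph has no stub ends on $\mathsf N\cup\mathsf S$. It has an odd number on $\mathsf W$, since the rank along $\mathsf W$ starts at $0$ and ends above $j$. By parity, it contains a path $P_j$ from $\mathsf W$ to $\mathsf E$.

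The ranks at any node of $P_j$ are exactly $j$ and $j+1$, so these paths are disjoint. Also, $P_j$ can be reached from $\mathsf N$ through regions of rank at most $j$ and nodes incident with them. Such a route avoids $P_{j+1}$. Hence $P_0,P_1,\dots$ occur in this order from north to south.

*A winding path.* Concatenate the walks $Q_j$ of the runs meeting $\mathsf W$ to form the *west walk*. It contains every gate whose stub ends on $\mathsf W$, so it meets all the paths just constructed. Each of its vertices borders a region meeting $\mathsf W$. Define the *east walk* in the same way.

For $0\le i\le k$, choose a *connector* from $P_{3i}$ to $P_{3i+3}$ whose interior lies strictly between these paths. For even $i$, take a minimal subwalk of the west walk joining them, reversed if necessary. For odd $i$, use the east walk.

Join successive connectors along the intervening paths $P_{3i}$. Extend the two ends along $P_0$ and $P_{3k+3}$ to faces, and lift the resulting walk.

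The trace of the lifted path must pass from $P_{3i+1}$ to $P_{3i+2}$. It therefore contains a vertex $u_i$ strictly between $P_{3i}$ and $P_{3i+3}$. This vertex occurs in our walk only on connector $i$. So the lifted path has steps around $u_0,\dots,u_k$ in this order. For some $i$, the steps around $u_i$ and $u_{i+1}$ are at most $L/k$ apart.

One of these two vertices borders a region meeting $\mathsf W$. Choose a face $g$ at that vertex and a face $f$ at $\mathsf W$, both meeting this region. Choose $g'$ and $f'$ likewise for the other vertex and $\mathsf E$.

The sets $\operatorname{Sep}(f,g)$ and $\operatorname{Sep}(f',g')$ are monochromatic, and $d(g,g')\le L/k+4$. Every line of $\mathcal V$ separates $f$ from $f'$. This gives (b). ∎

### Few colorings admit a walk with few blocks

**Lemma 4.** *Let $X\subseteq\mathcal H$ have $x$ lines, and let $1\le m\le x$. At most $(7x/m)^{6m}$ colorings of $X$ admit a walk from $\mathsf N$ to $\mathsf S$ whose crossings with $X$ form at most $m$ monochromatic blocks.*

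*Proof.* A line is *above* a point if it separates the point from $\mathsf N$. A *cap* of $Y\subseteq X$ is the set of lines of $Y$ above some face. If $Z$ is a cap of $Y$ and $Z\subseteq Y'\subseteq Y$, then $Z$ is a cap of $Y'$. Put $q=\lceil x/m\rceil$.

*Peeling.* Follow the walk, starting with $Y=X$. Stop whenever a block ends or $q$ lines of $Y$ are above the current face. At each stop, delete from $Y$ all lines above the current face. These have all been crossed since the previous stop, so they have one color.

We obtain a partition of $X$ into at most $m+x/q\le2m$ nonempty monochromatic parts $Z_1,Z_2,\dots$. Each $Z_i$ has size at most $q$ and is a cap of $Z_i\cup Z_{i+1}\cup\cdots$.

*Encoding.* Fix an order on the subsets of $X$, and start again with $Y=X$. While $Y\ne\varnothing$, examine the first nonempty cap of $Y$ of size at most $q$ that has not been examined before. If it is one of the parts, record its color and delete it from $Y$. Otherwise record "no".

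The procedure cannot get stuck, because the first remaining part is an unexamined cap of $Y$. The record allows the procedure to be replayed, so it determines the coloring. At most $2m$ of its entries differ from "no".

*Length of the record.* List the lines as $\ell_1,\dots,\ell_x$ in reverse order of deletion. Every set $Y$ in the procedure is an initial segment of this list. We bound the number of caps of size at most $q$ over all initial segments, by a variant of the standard count of shallow crossings.

For $i<j$, call $\ell_i\cap\ell_j$ *shallow* if at most $q$ of $\ell_1,\dots,\ell_{j-1}$ are above it. Each earlier line is above $\ell_j$ on one of the two sides of their crossing. Among those that are above it to the east, only the first $q+1$ crossings from the west can be shallow. The other kind is symmetric. So there are at most $2(q+1)x$ shallow crossings.

Consider a cap of size at most $q$ of an initial segment with at least two lines. It corresponds to a face of that subarrangement. Any corner $v$ of this face is shallow. The cap consists of some of the two lines through $v$, together with the first $u$ lines of the list that are above $v$, for some $0\le u\le q$.

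Allowing also for the cap $\{\ell_1\}$, the record has length at most
$$8(q+1)^2x+1\le Q:=9(q+1)^2x\le 81x^3/m^2.$$
Pad each record with "no" to length $Q$. The number of records is then at most
$$\sum_{i\le2m}\binom Qi2^i\le(eQ/m)^{2m}\le(7x/m)^{6m}.\qquad∎$$

### The upper bound

Fix an arrangement of $n\ge2$ lines and $t\ge n$. We may ignore the two constant colorings. Let $T(x)$ be the maximum, over sets $X$ of at most $x$ lines, of the number of restrictions to $X$ of bicolorings with $L\le t$.

Let $|X|=x\ge32\sqrt t$. Choose the split so that $|X\cap\mathcal H|=\lfloor x/2\rfloor$, and put $k=\lceil8t/x\rceil$. Since $32\le x\le t$, we have
$$k\le9t/x,\qquad 13k\le\lfloor x/2\rfloor,\qquad t/k+4\le x/4.$$
Apply Lemma 3 to each bicoloring with $L\le t$.

In case (a), Lemma 4 leaves at most $(x/k)^{78k}\le(x^2/t)^{702t/x}$ possibilities for the colors on $X\cap\mathcal H$.

In case (b), four faces and two colors specify at least $x/4$ lines of $X$ together with their colors. There are at most $4n^8$ such specifications.

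In either case at most $3x/4$ lines remain unspecified. Hence
$$\log T(x)\le\log T(3x/4)+O\!\left(\frac tx\log\frac{x^2}{t}+\log n\right).$$
Iterate from $x=n$ until $x<32\sqrt t$, and then use $T(x)\le2^x$. In terms of $y=x/\sqrt t$, the first error term is $O(\sqrt t\,(\log y)/y)$. Successive values of $y$ are at least $32$ and differ by a factor of at least $4/3$, so these terms sum to $O(\sqrt t)$. The other terms sum to $O(\log^2n)=O(\sqrt t)$. This proves part 1.

### Sharpness

Let $h=3x+2<n$. Take $h$ nearly horizontal straight lines and $n-h$ nearly vertical ones, forming a grid. Place the crossings within the first family far to the right, and those within the second far above.

Number the first family from top to bottom in the grid. Color its lines $3,6,\dots,3x$ arbitrarily, and color all other lines red. This gives $2^x$ colorings.

Let $g$ be the rightmost nearly vertical line. At most $xh$ blue edges lie to its right. Let $Z_i$ be the set of faces to its left between lines $3i-1$ and $3i+1$. Every other blue step lies within some $Z_i$.

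A step out of $Z_i$ either enters an all-red face or crosses $g$ from one of two faces $z,z'$. The only possible blue step at $z$ or $z'$ is the one between them. So an alternating path uses at most one blue step in $Z_i$, unless $Z_i$ contains one of its first two or last two faces.

The path therefore has at most $xh+x+4n$ blue steps, and $L=O(x^2+n)$. Taking $x$ to be a small multiple of $\sqrt t$ proves part 2. ∎

### Proof of Corollary D

With high probability there are at most $2pn$ blue lines, each with $n$ edges. This gives the upper bound.

For the lower bound, split the lines evenly and take $k=\lfloor\delta pn\rfloor$, for a small absolute constant $\delta>0$. With high probability, both colors occur and $\mathcal H$ has at least $pn/4$ blue lines. Each such coloring of $\mathcal H$ has probability at most $p^{pn/4}$. By Lemma 4, case (a) has probability at most
$$o(1)+(\delta p)^{-O(\delta pn)}\,p^{pn/4}=o(1).$$
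The probability that some $\operatorname{Sep}(f,g)$ of size at least $n/8$ is monochromatic is at most $2n^4(1-p)^{n/8}=o(1)$. Thus, with high probability, case (b) holds and gives $L/k+4\ge n/4-1$. ∎

## 5. Proof of Theorem B

We find two alternating paths whose lengths sum to at least $4n-O(1)$. All implied constants are absolute. A face is *near* a vertex if it has distance $O(1)$ from the faces at that vertex.

### Paths along few runs

Give each occurrence of a vertex on $Q_j$ the *label* $j$. Join it to run $j$ by an arc through the region of that run, called its *tether*. Choose the tethers to be disjoint, except for common starting vertices, and to end on $\partial\Delta$ in ring order.

A face is *close to run $j$* if at most one line of the opposite color separates it from that run. By Lemma 1, all four faces at a vertex labeled $j$ are close to run $j$.

**Lemma 5.** *Suppose the steps of an alternating path from $f$ to $g$ go around ring vertices with at most $m$ different labels. Then the path has at least $2d(f,g)-5m$ steps.*

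*Proof.* Suppose first that both ends are close to the same run, say a red one. At most two blue lines separate them. So the path has at least $d(f,g)-2$ red steps, and at least $2d(f,g)-5$ steps in all.

In general, take the label of the first step, cut the path after the last step with that label, and repeat. This gives at most $m$ pieces of the preceding kind. Apply the triangle inequality. ∎

If $s=2$, lift $Q_0Q_1$. It joins opposite gates, so Lemma 5 gives $L\ge2n-10$. From now on assume $s\ge4$.

### A minimal cycle

Call a cyclic subsequence of the vertex occurrences on the ring *admissible* if consecutive members lie on a common face, and the label advances by at most $s$ from each member to the next. Advances are measured along the ring, so they sum to $2s$.

The full sequence is admissible. Let $K$ be an admissible subsequence of minimum size. Then $|K|\ge2$.

*Nonconsecutive members of $K$ share no face.* Otherwise, one of the two intervals between them has total advance at most $s$, and we could delete its interior. In particular, if $|K|\ge4$, the members are distinct vertices.

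Call a run *marked* if it labels a member of $K$.

*If consecutive members have labels of the same color, the advance between them is at most $4$.* Indeed, suppose both runs are red. A common face of the two members is close to both runs, so at most two blue lines separate the runs. Every blue run between them supplies a different such line, because the advance is at most $s$.

**Lemma 6.** *Let $I$ be an interval of at most three runs that contains the labels of some, but not all, members of $K$. Let $\theta^-$ and $\theta^+$ be the gates at its beginning and end. List the members of $K$ cyclically as $w_0,w_1,\dots,w_q,w_{q+1}$, from the last one labeled in $I$ to the first one labeled in $I$. These two may coincide.*

*Then there is an alternating path $A^+B_1\cdots B_qA^-$ from $\theta^+$ to $\theta^-$ such that:*

* *all steps of $A^+$ and $A^-$ go around vertices labeled in $I$;*
* *each $B_i$ is a possibly one-face path near $w_i$, all of whose steps go around $w_i$.*

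*Proof.* Note that $q\ge1$.

Suppose first that $|K|\le3$. Lift the ring walk from $\theta^+$ backwards through $I$ to $\theta^-$. The tethers of $w_0$ and $w_1$, joined through a common face if these vertices differ, separate the stub end of $\theta^+$ from that of $\theta^-$. So the trace contains $w_0$, $w_1$ or that common face. The path thus has a face near all members of $K$. Take every $B_i$ to be this face.

Now suppose that $|K|\ge4$.

*Sectors.* Choose a common face for each consecutive pair in $K$. This gives a simple cycle $Z$ in $H$. Make the choices so that the interior of $Z$ is minimal. Let $H'$ consist of all ring vertices, together with their spokes and faces.

No ring node lies strictly inside $Z$, since each one borders a region reaching $\partial\Delta$. So every spoke of $H'$ inside $Z$ starts at a member of $K$. It cannot end on $Z$, because nonconsecutive members share no face. Two such spokes cannot meet at a face inside $Z$: they would start at consecutive members and give a cycle with smaller interior.

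Thus $H'$ has only pendant edges inside $Z$. We can therefore draw a star from an interior point of $Z$ to the members of $K$, otherwise avoiding $H'$. Extend its arms by the tethers of these members, and call the resulting arcs *legs*. They divide $\Delta$ into sectors, one for each consecutive pair in $K$.

Each leg meets $H'$ only at its own member of $K$. So a step around a ring vertex can change sectors only by crossing a leg at that vertex. The gate $\theta^+$ lies in the sector $(w_0,w_1)$, and $\theta^-$ lies in the sector $(w_q,w_{q+1})$.

*The walk.* Follow the ring backwards from $\theta^+$ until it first reaches a vertex of $Z$. This part uses only labels in $I$. It stays in its sector, so it ends at $w_0$ or $w_1$. Likewise, follow the ring forwards from $\theta^-$ to its first vertex of $Z$, which is $w_q$ or $w_{q+1}$.

Join these two walks along $Z$, through $w_1,\dots,w_q$. Choose the directions of steps so that the directed cycle around $w_0$ is clockwise, and lift the resulting walk from $\theta^+$ to $\theta^-$.

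We claim that no step crosses the leg of $w_0$. In clockwise order around $w_0$ we see the incoming spoke of $Z$, the outer spokes of the preceding sector, the tether, the outer spokes of the following sector, and the outgoing spoke of $Z$.

If the walk passes through $w_0$ at the start, it arrives on a spoke of the following sector that is not inside $Z$, and it leaves on the outgoing spoke. Turning clockwise between these spokes stays in that sector. If $w_{q+1}=w_0$ and the walk passes through it at the end, the same reasoning shows that this passage stays in the preceding sector. This proves the claim.

The lifted path must therefore cross the legs of all of $w_1,\dots,w_q$. So it retains a step around each of them. Since lifting preserves order, the path has the required form. ∎

In Lemma 6, the path $A^+$ ends near $w_0$ and $A^-$ starts near $w_{q+1}$, because consecutive members share a face.

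### Case 1: some marked run is within two runs of the opposite of a marked run

There is then an interval $I$ of at most three runs such that both $I$ and $I+s$ contain marked runs. The two intervals are disjoint, since $s\ge4$.

Let $\theta_1,\theta_2$ be the first and last gates of $I$, and let $\theta_3,\theta_4$ be those of $I+s$. Choose faces $p_1,p_2$ at the first and last members of $K$ labeled in $I$. Choose $p_3,p_4$ likewise for $I+s$. Write $d_{ij}=d(p_i,p_j)$ and $a_i=d(\theta_i,p_i)$.

Apply Lemma 6 to $I$. Use Lemma 5 on $A^+$, on $A^-$, and on the part labeled in $I+s$. Bound the other two parts by the distance between their ends. This gives
$$L\ge 2a_2+d_{23}+2d_{34}+d_{41}+2a_1-O(1).$$
The same argument for $I+s$ gives
$$L\ge 2a_4+d_{41}+2d_{12}+d_{23}+2a_3-O(1).$$
Averaging,
$$L\ge(a_1+a_2+a_3+a_4)+(d_{12}+d_{23}+d_{34}+d_{41})-O(1).$$
A line that separates two of the $p_i$ contributes at least $2$ to the second sum. Any other line contributes exactly $2$ to the first sum, because it separates $\theta_1$ from $\theta_3$ and $\theta_2$ from $\theta_4$. Hence $L\ge2n-O(1)$.

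### Case 2: otherwise

The opposite of any marked run now lies strictly between the labels of two consecutive members of $K$, with advance at least $6$. These labels must have different colors. Their advance is therefore odd, and hence less than $s$. In particular, both colors are marked.

Take a marked blue run $j'$. Its opposite lies between a marked red run $j$ and a marked blue run $j''$, as just described. We claim:

> $(*)$ A red line that does not separate runs $j'$ and $j''$ separates them from both gates of run $j$.

After rotating or reflecting the numbering, we have $j=0$, $j'=a+s$ and $j''=c$, with $0<a<c<s$. The interval from $c$ to $a+s$ spans less than $s$, so it contains at most one end of the line. As the line does not separate $j'$ from $j''$, the interval contains neither end. It includes run $s$ and both gates of that run. The line separates these gates from their opposites, which are the gates of run $0$. This proves $(*)$.

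Choose a second triple of marked runs in the same way, with the colors exchanged. For each of these at most six runs, choose a face at its first member of $K$ and a face at its last member. Let $F$ be the resulting set of at most twelve faces.

Let $r_1$ and $b_1$ count the red and blue lines that separate two faces of $F$. Let $r_0$ and $b_0$ count the remaining red and blue lines.

Apply Lemma 6 with $I=\{j\}$. The set $F$ contains a face close to $j'$ and a face close to $j''$. By $(*)$, all but at most two of the red lines counted by $r_0$ separate $F$ from both gates of $j$. Thus each of $A^+$ and $A^-$ has at least $r_0-O(1)$ red steps. Together they have at least $4r_0-O(1)$ steps.

The middle part $B_1\cdots B_q$ passes within distance $O(1)$ of every face of $F$. Its ends are near vertices labeled $j$, so only $O(1)$ blue lines separate its ends. It therefore crosses all but $O(1)$ of the lines counted by $b_1$ at least twice, and it has at least $4b_1-O(1)$ steps. Hence
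$$L\ge4r_0+4b_1-O(1).$$
With the colors exchanged, we get $L\ge4b_0+4r_1-O(1)$. Averaging gives
$$L\ge2(r_0+r_1+b_0+b_1)-O(1)=2n-O(1).$$
This completes the proof of Theorem B. ∎
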